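\documentclass[amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\begin{document}

\title{Coexistence and finiteness of exact eigenstates in the ion--laser interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many closed-form eigenstates a laser-driven trapped ion can have at a single choice of the physical parameters. We prove that the number is finite for every detuning and every nonzero intensity and Lamb-Dicke parameter, with an explicit bound when the parameters are algebraic. This settles the finiteness conjecture for Juddian eigenvalues of the quantum Rabi model, with or without bias, and shows that only finitely many of its levels are degenerate. We also prove that the parameters admitting three such eigenstates with different energies are dense, so that exact dynamics occurs in every intensity regime. Explicit examples are given, together with their atomic inversion and phonon number.
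\end{abstract}

\maketitle

\section{Introduction}
A trapped ion driven by a laser is among the best controlled quantum systems. It serves to prepare nonclassical motional states, to process quantum information \cite{Leibfried} and to simulate the quantum Rabi model \cite{Pedernales}. Its dynamics is usually obtained with the Lamb-Dicke approximation, a vibrational rotating wave approximation, or transformations adapted to one intensity regime \cite{Review}.

None of these is needed for the eigenstates found by Moya-Cessa, Jonathan and Knight \cite{MJK}. They are finite sums of number states and displaced number states, and each exists only on a surface in parameter space. They correspond to the Juddian solutions \cite{Judd,Kus} of the asymmetric quantum Rabi model \cite{LB,KRW}. To obtain dynamics, several of them must exist at the same parameters. Garc\'ia-M\'arquez et al.\ \cite{Source} achieved this for one particular pair. They obtained exact Rabi oscillations on a curve of parameters along which the Rabi frequency $\Omega$ and the trap frequency $\nu$ satisfy $|\Omega|<\nu$.

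For zero detuning, Kumar and Rudnick \cite{KR} proved that the parameters with one Juddian energy are dense, and constructed infinitely many parameters with two. They also recorded the unproved belief that the number of Juddian energies at fixed parameters is always finite. Reyes-Bustos and Wakayama \cite{RW} have recently restated this belief and formulated a two-photon version of it. Results on the high-energy spectrum \cite{Rudnick,BL} do not decide the question. In particular, Batchelor and Li \cite{BL} exclude the non-Juddian exceptional levels above an explicit threshold, but not the Juddian ones.

In this work two results are proved. The first is that the number of exact eigenstates is always finite (Sec.~\ref{sec:finite}). The second is that three of them, with different energies, coexist on a dense set of parameters (Sec.~\ref{sec:three}). We also give an explicit pair for every value of $\Omega/\nu\neq0$ and an explicit triple, and compute the resulting atomic inversion and average phonon number.

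\section{The trapped ion and its exact eigenstates}
After the optical rotating wave approximation, the Hamiltonian is ($\hbar=1$)
\begin{equation}
\hat H=\nu\hat n+\frac{\delta}{2}\hat\sigma_z+\Omega\left[\hat\sigma_+\hat D+\hat\sigma_-\hat D^\dagger\right],\qquad \hat D=e^{i\eta(\hat a+\hat a^\dagger)},
\label{H}
\end{equation}
where $\delta$ is the detuning and $\eta$ is the Lamb-Dicke parameter. We assume $\nu>0$ and $\eta\,\Omega\neq0$, and write
\begin{equation}
x=\eta^2,\qquad \Delta=\frac{\Omega}{\nu},\qquad y=\Delta^2,\qquad d=\frac{\delta}{\nu}.
\end{equation}
The operator $\hat H/\nu-\eta^2/4$ is unitarily equivalent \cite{MJK} to the asymmetric Rabi Hamiltonian
\begin{equation}
\hat H_{\rm R}=\hat n+\Delta\hat\sigma_z+g\,\hat\sigma_x(\hat a+\hat a^\dagger)+\varepsilon\hat\sigma_x,\qquad g=\frac{\eta}{2},\quad\varepsilon=\frac d2 .
\label{HR}
\end{equation}

\subsection{Form of the eigenstates}
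We call an eigenstate \emph{exact} if one of its two atomic components is a finite sum of number states. The description that follows is known \cite{MJK,LB,KRW}; we derive it in the form needed later.

For a polynomial $p(s)$ let $|p\rangle=p(i\hat a^\dagger/\eta)|0\rangle$. On such kets $\hat n$ acts as $s\partial_s$, and $\hat D\hat n\hat D^\dagger$ acts as $(s-1)(\partial_s-x)$. If the upper component of an eigenstate is $|f\rangle$, the first row of the eigenvalue equation shows that the lower one is $\hat D^\dagger|h\rangle$ with $h$ a polynomial. The two rows read
\begin{equation}
\left[s\partial_s+\frac d2-\frac E\nu\right]f=-\Delta h,\qquad
\left[(s-1)(\partial_s-x)-\frac d2-\frac E\nu\right]h=-\Delta f .
\end{equation}
Neither polynomial can be zero. If $N=\deg f$, the second equation gives $\deg h=N-1$, and the first then forces $E/\nu=N+d/2$. Thus, with $N\geq1$,
\begin{equation}
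|\psi_N^+\rangle=\frac1{\mathcal N_N}\begin{pmatrix}|f\rangle\\ \hat D^\dagger|h\rangle\end{pmatrix},\qquad
h=\frac{Nf-sf'}{\Delta},\qquad E_N^+=N\nu+\frac\delta2 ,
\label{state}
\end{equation}
where $\mathcal N_N$ normalizes the state. Eliminating $h$ gives
\begin{equation}
s(s-1)f''=\left[xs(s-1)+(N-1)(s-1)+(N+d)s\right]f'+\left[y-N(N+d)-Nx(s-1)\right]f .
\label{ode}
\end{equation}
Write $f=\sum_{k=0}^Nc_ks^{N-k}$, with $c_0=1$ and $c_{-1}=c_{N+1}=0$. Equation \eqref{ode} is equivalent to
\begin{equation}
(k+1)\,x\,c_{k+1}=A_kc_k-(k-1)(N-k+1)c_{k-1},\qquad A_k=y+kx-k(k+d),
\label{rec}
\end{equation}
for $0\le k\le N$. Its solution is $c_{k+1}=yP^{(N)}_k/[(k+1)!\,x^{k+1}]$, where
\begin{equation}
P^{(N)}_0=1,\qquad P^{(N)}_1=A_1,\qquad P^{(N)}_k=A_kP^{(N)}_{k-1}-k(k-1)(N-k+1)\,x\,P^{(N)}_{k-2}.
\label{Prec}
\end{equation}
Hence the state \eqref{state} exists, and is unique up to a phase, precisely when
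\begin{equation}
P_N(x,y,d)\equiv P_N^{(N)}=0 .
\label{constraint}
\end{equation}
The polynomial $P_N$ has integer coefficients. It is the constraint polynomial of Ref.~\cite{KRW}.

Exchanging the atomic levels replaces $(\delta,\eta)$ by $(-\delta,-\eta)$. The remaining exact eigenstates therefore form a second family $|\psi_N^-\rangle$, with $E_N^-=N\nu-\delta/2$ and condition $P_N(x,y,-d)=0$. In this labeling, the pair used in Ref.~\cite{Source} is $|\psi_1^+\rangle$, $|\psi_2^-\rangle$.

\section{Finiteness of the number of exact eigenstates}
\label{sec:finite}
We need some standard facts about a number field $K$ \cite[Ch.~1]{BG}. For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending the ordinary or a $p$-adic absolute value of $\mathbb Q$, and let $w_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The weights of the archimedean places add up to one, and the product formula $\prod_v|\xi|_v^{w_v}=1$ holds for every nonzero $\xi\in K$. The height of a triple in $K$ is
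\begin{equation}
\mathcal H=\prod_v\max\left(1,|x|_v,|y|_v,|d|_v\right)^{w_v}.
\end{equation}
For rational numbers with least common denominator $q$, it equals $\max(q,|qx|,|qy|,|qd|)$.

The main result is the following. \emph{For any complex $x,y,d$ with $xy\neq0$, the equation $P_N(x,y,d)=0$ holds for only finitely many $N$. If $x,y,d$ are algebraic, it implies}
\begin{equation}
N\le(80\,\mathcal H)^8 .
\label{main}
\end{equation}

For the proof, suppose first that $x,y,d$ lie in a number field $K$ and satisfy \eqref{constraint}. Then \eqref{ode} has a monic solution $f\in K[s]$ of degree $N$. Let $s_1,\dots,s_N$ be its roots, and let
\begin{equation}
\mathcal D=\prod_{i=1}^Nf'(s_i)\in K
\end{equation}
be its discriminant, up to sign. We show that $\mathcal D$ has size at most $e^{O(N^2)}$ but is divisible, apart from controlled denominators, by a much larger integer. Both ingredients have classical antecedents. Local estimates of a discriminant are used to bound heights from below \cite{BZ}, and the $p$-adic study of iterated derivatives is basic in the theory of $G$-functions \cite{DGS}. We set
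\begin{equation}
R_v=\max\left(1,|1/x|_v,|y/x|_v,|d/x|_v\right),\qquad \prod_vR_v^{w_v}=\mathcal H ,
\label{Rv}
\end{equation}
where the last equality is the product formula applied to $x$.

\subsection{Multiple roots}
\label{sec:roots}
A multiple root of $f$ must be a singular point of \eqref{ode}, that is, $s=0$ or $s=1$. If $f$ vanishes at $s=0$ to order $m\geq1$, the lowest power of $s$ in \eqref{ode} gives $m(m-1)=(N-1)m$. Then $f=s^N$, which contradicts $c_1=y/x\neq0$. Therefore
\begin{equation}
f(0)\neq0 .
\label{f0}
\end{equation}

If $f$ vanishes at $s=1$ to order $m\ge1$, the same argument gives $m=N+d+1$. Thus $d=-\ell$ for an integer $1\le\ell\le N$. In this case $(1-t)^{-m}\sum_kc_kt^k$ is a polynomial of degree at most $\ell-1$. Its coefficient of $t^\ell$ vanishes, so
\begin{equation}
\sum_{k=0}^{\ell}c_k\binom{N-k}{\ell-k}=0 .
\label{binom}
\end{equation}
By \eqref{Rv}, there is an archimedean place at which $R=R_v\le\mathcal H$. For $0\le k\le\ell$ we have $|A_k/x|\le R+k+kR\le2R(k+1)$ at that place. Equation \eqref{rec} gives $|c_{k+1}|\le2R|c_k|+RN|c_{k-1}|$, and by induction $|c_k|\le(3R\sqrt N)^k$ for $k\le\ell$. Since $\binom{N-k}{\ell-k}\le(\ell/N)^k\binom N\ell$, Eq.~\eqref{binom} implies
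\begin{equation}
1\le\sum_{k=1}^{\ell}\left(\frac{3R\ell}{\sqrt N}\right)^k .
\end{equation}
This requires $3R\ell/\sqrt N>1/2$. As $\ell=|d|\le\mathcal H$, we obtain $N<36\,\mathcal H^4$, and \eqref{main} holds in this case.

From now on we may assume that all roots are simple, so that $\mathcal D\neq0$.

\subsection{Size of the discriminant}
Fix an archimedean place, omit the subscript $v$, and put $\lambda=1/|x|$. For $1\le k\le N$,
\begin{equation}
\left|\frac{A_k}{x}+\frac{k^2}{x}\right|\le3RN,\qquad (k-1)(N-k+1)\le kN .
\label{est}
\end{equation}
Call such an index \emph{large} if $\lambda k^2\ge10RN$. For every large $k$,
\begin{equation}
k|c_k|\le2N|c_{k-1}| .
\label{down}
\end{equation}
We prove this by downward induction. The inequality $(k+1)|c_{k+1}|\le2N|c_k|$ is trivial for $k=N$, and is the induction hypothesis otherwise. Together with \eqref{rec} and \eqref{est}, it gives
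\begin{equation}
\left(\lambda k^2-3RN-2N\right)|c_k|\le\lambda kN|c_{k-1}| .
\end{equation}
The bracket is at least $\lambda k^2/2$, which proves \eqref{down}.

If $k\ge1$ is not large, Eqs.~\eqref{rec} and \eqref{est} give instead
\begin{equation}
(k+1)|c_{k+1}|\le13RN|c_k|+\frac{10RN^2}{k}|c_{k-1}| .
\label{up}
\end{equation}
Starting from $c_0=1$ and $|c_1|\le R$, it follows by induction that
\begin{equation}
|c_k|\le\frac{(14RN)^k}{k!},\qquad 0\le k\le N .
\end{equation}
The step from $k$ to $k+1$ uses \eqref{up} if $k$ is not large, and \eqref{down} at the index $k+1$ if it is. Hence $\sum_k|c_k|\le(14R)^Ne^N\le(39R)^N$.

Mahler's inequality \cite{Mahler} states that $|\mathcal D|\le N^N(\sum_k|c_k|)^{2N-2}$. Since $N\le2^{N-1}$ and $2\cdot39^2<56^2$, we conclude that
\begin{equation}
|\mathcal D|_v\le(56R_v)^{2N(N-1)}\qquad(v\text{ archimedean}).
\label{arch}
\end{equation}

\subsection{Divisibility of the discriminant}
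Now fix a nonarchimedean place $v$, with valuation ring $\mathcal O=\{\xi\in K:|\xi|_v\le1\}$. Let $r$ be $x$ divided by whichever of $1,x,y,d$ is largest at $v$, and put $\mu=r/x$. Then $|r|_v=1/R_v$, and $r,\mu,\mu y,\mu d\in\mathcal O$. By \eqref{ode}, the monic polynomial $G(z)=r^Nf(z/r)$ satisfies $QG''=UG'+VG$, where
\begin{equation}
\begin{aligned}
Q&=\mu z(z-r),\\
U&=z(z-r)+\mu(N-1)(z-r)+\mu(N+d)z,\\
V&=\mu y-\mu N(N+d)-N(z-r).
\end{aligned}
\end{equation}
These three polynomials lie in $\mathcal O[z]$, and $U$ is monic of degree two. Repeated differentiation gives
\begin{equation}
Q^nG^{(n+1)}=U_nG'+V_nG ,
\label{iter}
\end{equation}
with $U_0=1$, $V_0=0$ and
\begin{equation}
U_{n+1}=UU_n+QU_n'+QV_n-nQ'U_n,\qquad V_{n+1}=VU_n+QV_n'-nQ'V_n .
\end{equation}
By induction, $U_n$ and $V_n$ lie in $\mathcal O[z]$, $\deg V_n\le2n-1$, and $U_n$ is monic of degree $2n$. Indeed, every term on the right-hand sides other than $UU_n$ has degree at most $2n+1$.

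Take $n=N$ in \eqref{iter}, so that the left side is zero. The roots $z_i=rs_i$ of $G$ are simple, hence $U_N(z_i)=0$. They are therefore integral over $\mathcal O$, and so $G\in\mathcal O[z]$. It follows that $G^{(n+1)}\in(n+1)!\,\mathcal O[z]$ for every $n$.

The ring $\mathcal A=\mathcal O[z]/(G)$ is a free $\mathcal O$-module of rank $N$. For $0\le j\le N-1$ put
\begin{equation}
B_j=z^{j-2n}U_n,\qquad n=\lfloor j/2\rfloor .
\end{equation}
Since $B_j$ is monic of degree $j$, these elements form a basis of $\mathcal A$. By \eqref{iter}, in $\mathcal A$ we have
\begin{equation}
G'B_j=z^{j-2n}Q^nG^{(n+1)}\in(n+1)!\,\mathcal A .
\end{equation}
Thus column $j$ of the matrix of multiplication by $G'$ is divisible by $(\lfloor j/2\rfloor+1)!$. Its determinant is then divisible in $\mathcal O$ by
\begin{equation}
F_N=\prod_{j=0}^{N-1}\left(\lfloor j/2\rfloor+1\right)! .
\end{equation}
That determinant is $\prod_iG'(z_i)=r^{N(N-1)}\mathcal D$. Consequently
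\begin{equation}
|\mathcal D/F_N|_v\le R_v^{N(N-1)}\qquad(v\text{ nonarchimedean}).
\label{nonarch}
\end{equation}

\subsection{Bound on the energies}
Apply the product formula to $\mathcal D/F_N\neq0$. Equations \eqref{Rv}, \eqref{arch} and \eqref{nonarch} give
\begin{equation}
F_N\le(56\,\mathcal H)^{2N(N-1)} .
\label{upper}
\end{equation}
The integers $\lfloor j/2\rfloor+1$ have mean $\bar m\geq(N+1)/4$. Moreover $\log m!\ge m\log(m/e)$, and the latter function is convex. For $N\ge11>4e$, Jensen's inequality therefore yields
\begin{equation}
\log F_N\ge N\bar m\log\frac{\bar m}{e}\ge\frac{N^2}{4}\log\frac{N}{4e}.
\end{equation}
Comparison with \eqref{upper} gives $N\le4e\,(56\,\mathcal H)^8<(80\,\mathcal H)^8$. Since \eqref{main} is trivial for $N\le10$, it is proved.

Finally, let $x,y,d$ be arbitrary complex numbers with $xy\neq0$. The ring $\mathbb Q[x,y,d,1/(xy)]$ is a finitely generated $\mathbb Q$-algebra. By the Nullstellensatz, its quotient by a maximal ideal is a number field. The images $\tilde x,\tilde y,\tilde d$ in this field satisfy $\tilde x\tilde y\neq0$. Every relation $P_N(x,y,d)=0$ implies $P_N(\tilde x,\tilde y,\tilde d)=0$, so \eqref{main}, applied to this one algebraic triple, bounds all such $N$. This completes the proof.

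Applying the result to $d$ and to $-d$, we find that \emph{the Hamiltonian \eqref{H} has only finitely many linearly independent exact eigenstates}. Every degenerate eigenvalue of \eqref{HR} has the form $N\pm\varepsilon-g^2$ with $P_N(4g^2,\Delta^2,\pm2\varepsilon)=0$ \cite{KRW}. Hence, \emph{for $g\Delta\neq0$ and any real bias, all but finitely many eigenvalues of the quantum Rabi model are simple}.

For $\varepsilon=0$, Ref.~\cite{BL} shows that an eigenvalue $N-g^2$ with integer $N\ge g^2+|\Delta|$ must be Juddian. Combined with our result, this shows that the whole exceptional spectrum of the symmetric model is finite.

\section{Conditions for the evolution of a superposition of exact eigenstates}
\label{sec:three}
We now prove the complementary result. \emph{The points at which three exact eigenstates with distinct energies coexist are dense in the region $x>0$, $y>0$, $d\in\mathbb R$. For each fixed $d$, the points with two distinct exact energies are dense in the quadrant $x,y>0$.} The idea of intersecting one constraint surface with others of much larger $N$ is that of Kumar and Rudnick \cite{KR}.

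By \eqref{Prec}, $P_N=\det T_N$, where $T_N(x,y,d)$ is the $N\times N$ symmetric tridiagonal matrix with
\begin{equation}
(T_N)_{kk}=A_k,\qquad (T_N)_{k,k+1}=\sqrt{k(k+1)(N-k)\,x}.
\end{equation}
For $x>0$ its off-diagonal entries are nonzero, so its eigenvalues are simple. The surface \eqref{constraint} therefore consists of $N$ disjoint analytic sheets $y=Y_{N,j}(x,d)$, the eigenvalues of $-T_N(x,0,d)$. The Hellmann-Feynman formula gives $\partial_dY_{N,j}\ge1$.

The states $|\psi_N^+\rangle$ and $|\psi_M^-\rangle$ coexist when, for some $j$ and $l$,
\begin{equation}
y=Y_{N,j}(x,d)=Y_{M,l}(x,-d)
\label{pair}
\end{equation}
and $y>0$. The difference of the last two expressions has $d$-derivative at least $2$. For every $x>0$ it thus has exactly one zero $d$, which depends continuously on $x$. The solutions of \eqref{pair} form $NM$ curves, each parametrized by $x$. For $N=1$ and $M=2$ they are $d=-x/3$ and $d=1$, with $y=1+d-x$, as found in Ref.~\cite{Source}.

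Next, let $\kappa_N(x,y,d)$ be the number of positive eigenvalues of $T_N$. We claim that, at fixed parameters with $x>0$,
\begin{equation}
\lim_{N\to\infty}\frac{\kappa_N(x,y,d)}{\sqrt N}=\frac2\pi\sqrt x .
\label{count}
\end{equation}
For $d=0$ this is essentially the counting law of Ref.~\cite{KR}. We use two published facts. The first is $P_N(x,0,0)=(-1)^N(N!)^2L_N(x)$, where $L_N$ is the Laguerre polynomial \cite{KRW}. The second is that the number of zeros of $L_N$ in $(0,x)$ is asymptotic to $\frac2\pi\sqrt{Nx}$ \cite[Theorem 2]{Gawronski}.

The matrix $T_N(x,0,0)$ is negative definite at $x=0$ and positive definite for large $x$. Each of its $N$ ordered eigenvalues therefore vanishes at some $x>0$, and no two vanish together. As $L_N$ has $N$ zeros, each eigenvalue vanishes exactly once. This proves \eqref{count} for $y=d=0$. In general, for $\tau>0$,
\begin{equation}
T_N(x,y,d)-\tau\,T_N(x/\tau^2,0,0)=\operatorname{diag}\left[(\tau-1)k^2+k(x-d-x/\tau)+y\right].
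\end{equation}
For $\tau>1$ the entries on the right are positive, apart from a number of them that is bounded independently of $N$. The min-max principle gives $\kappa_N(x,y,d)\ge\kappa_N(x/\tau^2,0,0)-O(1)$. For $\tau<1$ one obtains in the same way $\kappa_N(x,y,d)\le\kappa_N(x/\tau^2,0,0)+O(1)$. Letting $N\to\infty$ and then $\tau\to1$ proves \eqref{count}.

Consider a continuous path in the region $x>0$ whose endpoints have different values of $x$. By \eqref{count}, $\kappa_N$ differs at the two endpoints for every large $N$, so $\det T_N$ vanishes somewhere on the path. The same holds with $d$ replaced by $-d$. Hence \emph{any such path meets the constraint surfaces of both families for all sufficiently large $N$}.

Now take any open ball in the region $x,y>0$, and shrink it to one that contains no point with integer $d$. We apply the last statement three times, always to paths inside this ball.
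\begin{enumerate}
\item A segment parallel to the $x$ axis meets a sheet $y=Y_{N,j}(x,d)$.
\item A path on this sheet, with $d$ fixed and $x$ varying, meets a sheet $y=Y_{M,l}(x,-d)$.
\item The point obtained lies on one of the curves \eqref{pair}. This curve is parametrized by $x$, so a short arc of it meets a surface $P_{N'}(x,y,d)=0$ with $N'>N$.
\end{enumerate}
At the final point $|\psi_N^+\rangle$, $|\psi_M^-\rangle$ and $|\psi_{N'}^+\rangle$ all exist. Their energies are distinct, because $N'\ne N$ and $d\notin\mathbb Z$. For fixed $d$, the first two steps, with a larger level of the $+$ family used in the second, prove the statement about pairs.

Every open set of parameters thus contains a point with three exact levels. This includes the high intensity regime $|\Omega|\gg\nu$, at small or large $\eta$.

\subsection{Explicit examples}
The state $|\psi_1^+\rangle$ exists when $d=x+y-1$. On this plane
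\begin{equation}
A_k=-(k-1)(y+k),\qquad P_1^{(N)}=0,\qquad P_2^{(N)}=-2(N-1)x .
\label{plane}
\end{equation}
For $N\ge4$, the ratios $p_k=P_k^{(N)}/P_2^{(N)}$ obey the recurrence in \eqref{Prec}, with
\begin{equation}
p_3=-2(y+3),\qquad p_4=6(y+3)(y+4)-12(N-3)x .
\end{equation}
Taking $N=4$, we see that $|\psi_1^+\rangle$ and $|\psi_4^+\rangle$ coexist when
\begin{equation}
\eta^2=\frac12\left(\frac{\Omega^2}{\nu^2}+3\right)\left(\frac{\Omega^2}{\nu^2}+4\right),\qquad
\frac\delta\nu=\eta^2+\frac{\Omega^2}{\nu^2}-1 .
\label{ex2}
\end{equation}
These conditions can be met at every nonzero intensity.

On the curve \eqref{ex2}, the recurrence for $N=7$ gives
\begin{equation}
\begin{gathered}
p_4=-36x,\qquad p_5=24x(11y+45),\qquad p_6=-240x\left(y^2+24y+81\right),\\
p_7=-216x\left(19y^3+78y^2-617y-2520\right).
\end{gathered}
\label{ex3}
\end{equation}
The cubic equals $-1280$ at $y=5$ and $690$ at $y=6$. It therefore has a root with $\sqrt5\,\nu<|\Omega|<\sqrt6\,\nu$. There $|\psi_1^+\rangle$, $|\psi_4^+\rangle$ and $|\psi_7^+\rangle$ coexist, with energies equally spaced by $3\nu$. Both examples lie outside the Lamb-Dicke regime.

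\subsection{Evolution of the superposition}
Exact eigenstates $|\psi_j\rangle$ with distinct energies $E_j$ are orthonormal. For $\sum_j|\gamma_j|^2=1$, their superposition evolves as
\begin{equation}
|\psi(t)\rangle=\sum_j\gamma_je^{-iE_jt}|\psi_j\rangle ,
\end{equation}
and every ket in this sum is given explicitly by \eqref{state} and \eqref{rec}, or by their counterparts for the $-$ family.

We write out the observables when all levels belong to the $+$ family, as in the examples, and label them by $N$. Let $f_{N,n}$ be the coefficient of $s^n$ in the polynomial of level $N$. The kets $|s^n\rangle$ are orthogonal, with squared norm $n!/x^n$. For a function $u(n)$, define the finite sum
\begin{equation}
S_{NM}[u]=\sum_{n=0}^{\min(N,M)}u(n)\,\frac{n!}{x^n}\,f_{N,n}f_{M,n}.
\end{equation}
The normalization constants are then $\mathcal N_N^2=S_{NN}[1+(N-n)^2/y]$.

\subsection{Atomic inversion}
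Since $\hat\sigma_z+1$ is twice the projector on the upper level,
\begin{equation}
\langle\hat\sigma_z\rangle=-1+2\sum_{N,M}\frac{\gamma_N^*\gamma_M}{\mathcal N_N\mathcal N_M}\,S_{NM}[1]\,e^{i(N-M)\nu t}.
\label{inv}
\end{equation}
Suppose that level $1$, whose polynomial is $s+y/x$, coexists with a level $M\ge2$. Equations \eqref{plane} and \eqref{rec}, the latter at $k=M$, give $f_{M,1}=-(y+M)f_{M,0}$. Hence
\begin{equation}
S_{1M}[1]=-\frac Mx\,f_{M,0},
\end{equation}
which is nonzero by \eqref{f0}. On the curve \eqref{ex2}, a superposition of the two levels with $\gamma_1\gamma_4\neq0$ therefore shows purely sinusoidal Rabi oscillations of frequency exactly $3\nu$, whatever the intensity. At the point determined by \eqref{ex3}, both $3\nu$ and $6\nu$ appear for generic amplitudes.

\subsection{Average number of phonons}
From \eqref{H}, $\hat n=\hat H/\nu-\frac d2\hat\sigma_z-\Delta(\hat\sigma_+\hat D+\hat\sigma_-\hat D^\dagger)$. Using \eqref{state} and \eqref{inv}, we obtain
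\begin{equation}
\langle\hat n\rangle=d+\sum_NN|\gamma_N|^2-\sum_{N,M}\frac{\gamma_N^*\gamma_M}{\mathcal N_N\mathcal N_M}\,S_{NM}[d+N+M-2n]\,e^{i(N-M)\nu t}.
\end{equation}
The term coupling level $1$ to level $M\geq2$ contains
\begin{equation}
S_{1M}[d+1+M-2n]=-\frac{f_{M,0}}{x}\left[Mx+(M-2)(y+M)\right]\neq0 .
\end{equation}
In both examples the phonon number thus oscillates with the same frequencies as the inversion.

\section{Conclusions}
The exact eigenstates of the ion--laser Hamiltonian span a finite-dimensional space whenever $\eta\,\Omega\ne0$. Equivalently, the symmetric and asymmetric quantum Rabi models have finitely many Juddian eigenvalues, and so finitely many degenerate ones. For algebraic parameters, Eq.~\eqref{main} reduces the determination of all exact eigenstates to a finite calculation. At the same time, three exact levels coexist on a dense set of parameters. The closed-form dynamics of Ref.~\cite{Source} is thus confined neither to two eigenstates nor to low and medium intensities.

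Our bound depends on the parameters, and we have not shown that the number of exact levels is bounded uniformly. Nor have we decided whether four distinct exact energies can coexist, or whether three can at zero detuning, which Kumar and Rudnick consider unlikely. The two-photon conjecture of Ref.~\cite{RW} is not addressed here.

\end{document}
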